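# Solar neutrino response functions: Weighting events to equalize SNO and Super-Kamiokande

Claude

*Autonomous unpublished manuscript*

## Abstract

Elastic scattering in Super-Kamiokande (SK) and charged-current absorption in the Sudbury Neutrino Observatory (SNO) can be compared for an arbitrary oscillation probability, provided that their response functions are equal. The best published energy windows leave an integral difference $\Delta$ between 1.4% and 7.8%. We replace the windows by event weights. We first determine the exact infimum of $\Delta$ for any SK bin; above 8 MeV it is positive but smaller than $10^{-29}$. We then construct explicit weights, nonnegative for SNO, with bounds that control the statistical errors. For Born-level elastic scattering, Gaussian resolutions of 15% and 11%, and 5 MeV thresholds, we prove $\Delta\le6\times10^{-3}$ for a response that sets in at 9 MeV, $\Delta\le4\times10^{-4}$ at 9.5 MeV, and $\Delta\le6\times10^{-5}$ at 10, 11 and 12 MeV. In the last three cases, the worst-case equalization error on the $^8$B flux falls from at least 4% to about 0.02%. The bounds are practically unaffected by *hep* neutrinos, and they extend to Earth matter effects of any size.

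## I. INTRODUCTION

The high-energy part of the solar neutrino flux has been measured most precisely through elastic scattering (ES) in SK and charged-current (CC) absorption in SNO,

$$\nu_{e,x}+e^-\to\nu_{e,x}+e^-\quad(x=\mu,\tau),\qquad \nu_e+d\to p+p+e^- .\tag{1}$$

Current joint analyses describe the survival probability $P_{ee}$ by an oscillation model, or by a low-order polynomial or an exponential [1]. No such choice is needed if the two experiments are given the same response as a function of the neutrino energy. In that case $P_{ee}$ drops out of a linear combination of the rates, up to an error set by the integral difference $\Delta$ between the two responses.

In this work we show that the known percent-level values of $\Delta$ come from the use of sharp energy windows. In Sec. II we find the smallest $\Delta$ that event weights allow, and we construct weights for which both $\Delta$ and the statistical cost are bounded analytically. In Sec. III we derive the resulting relation between the rates. In Secs. IV and V we include *hep* neutrinos, Earth matter and sterile states. Section VI summarizes the results and their limits.

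The equalization of SK and SNO was introduced for total rates in [2], after earlier relations between the two experiments [3]. Fogli, Lisi, Palazzo and Villante [4] extended it to thirteen SK bins, with $\Delta=1.8$–$8.6\%$. Akram and Rashid [5] reached $1.42$–$7.75\%$ with newer cross sections; these are the best values known to us. Chen, Heeger and Robertson [6] found $\Delta=2.1\%$ for total rates, and Fiorentini and Villante [7] approximately matched the slope of the SK spectrum to the SNO spectrum.

Several general ideas used below are known in other settings. Combining responses linearly underlies the Backus–Gilbert and PRISM methods [8], and exact maps between smearing kernels of fixed width are studied in [9]. Folding each of two measurements with the kernel of the other is standard in signal processing [10]. Our contribution is the treatment of the actual ES and CC kinematics, with energy-dependent resolutions and thresholds, together with the error bounds.

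## II. WEIGHTED RESPONSE FUNCTIONS OF SK AND SNO

### A. Definitions

Energies are in MeV. We write $E$ for the neutrino energy, and $t$ and $T$ for the true and measured electron kinetic energies. We set $m=0.511$, $Q=1.442$ and $p(t)=\sqrt{t(t+2m)}$. Both detectors accept $T\ge T_0=4.489$, that is, a total energy above 5 MeV. The resolution function is

$$R_c(T,t)=\frac{1}{\sqrt{2\pi ct}}\exp\left[-\frac{(T-t)^2}{2ct}\right],\tag{2}$$

with $c=a=0.225$ for SK and $c=b<a$ for SNO. Following [4] we take $b=0.121$. We also consider $b=0.2$, which reproduces the 14% width later measured by SNO at 10 MeV [6].

Let $K^X(E,t)=d\sigma^X/dt$ for $X=e,x,cc$, and let $K^d=K^e-K^x$. If each SK event is counted with a weight $u(T)$, the effective cross sections are

$$H^X(E)=\int dt\,K^X(E,t)\int_{T_0}^\infty dT\,u(T)R_a(T,t)\qquad(X=e,x,d).\tag{3}$$

Likewise, $H^{cc}$ is defined with a SNO weight $w(T)$ and with $R_b$. Given the $^8$B spectrum $\lambda_B$ [11], which vanishes above $E_m=17$, we define

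$$\sigma^X=\int\lambda_BH^X dE,\qquad \rho^X=\frac{\lambda_BH^X}{\sigma^X},\qquad \Delta=\int|\rho^d-\rho^{cc}|\,dE .\tag{4}$$

We use $\rho^d$ because it is the function that multiplies $P_{ee}$ in the SK rate [6]. Our $\Delta$ equals that of [4,5] under their approximation $\rho^e=\rho^x$, which we do not need.

In the allowed approximation, with the Coulomb factor taken to first order,

$$K^{cc}=G(t)\,S(E-Q-t),\qquad G(t)=(t+m)\,[\,p(t)+2\pi\alpha(t+m)\,].\tag{5}$$

Here $S(\varepsilon)$ is the transition strength to two protons with relative energy $\varepsilon$. It is integrable, vanishes for $\varepsilon<0$, and is positive just above zero. More general CC kernels are treated at the end of Sec. II D.

### B. The limit of equalization for a given SK bin

**Result 1.** *Take any SK bin and any bounded $K^d\ge0$, with or without radiative corrections. Let $w$ range over the bounded weights, of either sign, supported in any fixed SNO interval above threshold. Then*

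$$\inf_w\Delta=2\int_0^Q\rho^d(E)\,dE .\tag{6}$$

*Proof.* Both responses have unit integral, and $\rho^{cc}=0$ for $E<Q$. Hence $\Delta$ is at least the right-hand side. Equality follows if the functions $\lambda_BH^{cc}$ are dense among the integrable functions on $\{E>Q,\ \lambda_B>0\}$, because they then approximate the normalized restriction of $\rho^d$ to that set.

By the Hahn–Banach theorem, it suffices to show that a bounded function $f$ orthogonal to all of them vanishes. Put $s_f(t)=\int f\lambda_BK^{cc}dE$. Orthogonality gives $\int s_f(t)R_b(T,t)\,dt=0$ on an interval of $T$. Now

$$R_c(T,t)=\frac{e^{T/c}}{\sqrt{2\pi c}}\;t^{-1/2}e^{-t/2c}\,e^{-yz},\qquad y=\frac{T^2}{2c},\quad z=\frac1t .\tag{7}$$

Thus a Laplace transform, analytic for $y>0$, vanishes on an interval. It therefore vanishes identically, and $s_f=0$.

By Eq. (5), the convolution of $S(\varepsilon)$ with $(f\lambda_B)(E_m-\varepsilon)$ then vanishes on $[0,E_m-Q]$. Titchmarsh's theorem [12] states that the lower ends of the supports add under convolution. The support of $S$ starts at zero, so $f\lambda_B=0$ above $Q$. ∎

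Neutrinos with $E<Q$ have ES cross sections below $2\times10^{-44}$ cm$^2$. They give $t<1.23$, which is more than 11.8 standard deviations below a measured total energy of 8 MeV. All thirteen bins of [4] have $\sigma^d>4\times10^{-47}$ cm$^2$, so that

$$0<\inf_w\Delta<10^{-28}.\tag{8}$$

Result 1 does not limit the size of the weights, and hence says nothing about statistical errors. The next result does.

### C. Explicit correspondence between SK and SNO weights

From now on we use the Born ES cross section [13]. The term proportional to $(1-t/E)^2$ is flavor independent and cancels in $K^d$, leaving

$$K^d=\sigma_0\left(1-\frac{mt}{2E^2}\right),\qquad 0\le t\le t_{\max}=\frac{2E^2}{2E+m},\tag{9}$$

with $\sigma_0=4G_F^2m\sin^2\theta_W/\pi$.

A function $F(z)$ on $z>0$ is *completely monotone* (CM) if it is the Laplace transform of a nonnegative measure. We denote by $\mathcal C_\nu(y)$ the class of functions

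$$t^{\nu}e^{-t/2a}e^{-y/t}F(1/t),\qquad F\ \text{CM}.\tag{10}$$

We assume that

$$S=S_+-S_-,\qquad S_\pm\in\mathcal C_{-4}(0),\qquad \bar S\equiv\int(S_++S_-)\,d\varepsilon<\infty .\tag{11}$$

We show below that such functions approximate any strength on the solar energy range, and that $S_-=0$ for a natural family of deuteron models.

The common response is built from a smooth step $\varphi$ located at an energy $E_0$. For an integer $n\ge5$, let $\nu=n-\frac32$, $y_0=E_0^2/2a-\nu E_0$, and

$$g(E)=\left(\frac{E}{E_0}\right)^{\nu}\exp\left[\frac{E_0-E}{2a}+\frac{y_0}{E_0}-\frac{y_0}{E}\right],\qquad \varphi(E)=\int_0^Eg(E')\,dE'.\tag{12}$$

We require $y_0\ge115$ and $g(2.23)\le e^{-39}$; both hold for every row of Table I. The function $g$ is log-concave, with maximum $g(E_0)=1$.

For SNO, set $\kappa=1/2b-1/2a$ and expand $e^{\kappa t}(1+t/Q)^n=\sum_kq_kt^k$. Define

$$v_{\rm SNO}(t)=\chi(t)\,\frac{\varphi(t+Q)}{G(t)},\qquad \chi(t)=\frac{\sum_{k\ge4}q_kt^k}{\sum_{k\ge0}q_kt^k}.\tag{13}$$

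For SK, set $r=\sqrt{1+2m/t}$ and $j=(1+r)/2$, so that $E=jt$ solves $t_{\max}(E)=t$. With the convolution $f=S*g$, define

$$v_{\rm SK}(t)=\frac{j^3}{\sigma_0r}\left[f(E)-\frac mE\int_0^1\xi\,e^{-m(1-\xi)/\xi E}f(\xi E)\,d\xi\right]_{E=jt}.\tag{14}$$

These are weights in the *true* energy. To obtain weights in the *measured* energy, write each as $v(t)=t^{-1/2}e^{-t/2c}F(1/t)$, and let $\check F$ be the inverse Laplace transform of $F$. Then $u$ (for $c=a$) and $w$ (for $c=b$) are given, for $T\ge T_0$, by

$$\sqrt{2\pi/c}\;\,T\,e^{-T/c}\,\check F(T^2/2c).\tag{15}$$

**Result 2.** *These weights exist and satisfy*

$$0\le w(T)\le\sqrt{\frac{10}{1-b/a}}\;v_{\rm SNO}(T),\qquad |u(T)|\le0.28\,\frac{\bar S}{\sigma_0}\left[\frac{p^{3/2}j^4}{r}\right]_{t=T}.\tag{16}$$

*Let $h(E)=\int_0^\infty S(E-Q-t)\,\varphi(t+Q)\,dt$. At every neutrino energy,*

$$|H^d-h|\le3\times10^{-14}\,\bar S,\qquad h-H^{cc}=\int K^{cc}\left[(1-\chi)\frac{\varphi(t+Q)}{G(t)}+L(t)\right]dt .\tag{17}$$

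*Here $L\ge0$ is the part of $v_{\rm SNO}$ lost below threshold. It does not depend on $S$, and it obeys Eq. (19) below.*

Two features make this work. The deuteron strength is folded into the SK weight, so it never has to be unfolded. Moreover, by Eq. (7), a Gaussian whose variance is proportional to the energy is a Laplace kernel, so positive weights correspond to CM functions.

### D. Derivation of the weights

We use three standard facts [14]:

- Products and convergent positive mixtures of CM functions are CM.
- If $B'$ is CM, so is $e^{-B}$.
- If $B'$ is CM and $B>0$, then $F(B)$ is CM for every CM function $F$. In particular, $1/B$ is CM.

**1. Positive weights.** Let $\mathcal P_c$ be the class of functions $v=t^{-1/2}e^{-t/2c}F(1/t)$ with $F$ CM. By Eq. (7), these are exactly the functions $\int_{T\ge0}R_c(T,t)\,dU(T)$ with $U\ge0$. Equation (15) is the density of $U$. We need three properties.

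(i) The class is preserved by $t\to t+Q$. Indeed, $R_c(T,t+Q)=\int R_c(T-T',Q)R_c(T',t)\,dT'$, and negative $T'$ are removed by $R_c(-T',t)=e^{-2T'/c}R_c(T',t)$.

(ii) Suppose $F=F_1F_2$, with both factors CM and $F_2$ having a density $\check F_2$. Then $U$ has a density, and

$$\frac{dU}{dT}\le v(T)\sqrt{\frac{2\pi T^3}{c}}\;\sup_y\frac{\check F_2(y)\,e^{-y/T}}{F_2(1/T)}.\tag{18}$$

To see this, note that Eq. (15) equals $v(T)\sqrt{2\pi T^3/c}$ times the probability density $\check F(y)e^{-y/T}/F(1/T)$ at $y=T^2/2c$. That density is the convolution of the analogous distributions for $F_1$ and $F_2$. It cannot exceed the supremum of the second one.

(iii) The threshold loss $L(t)=\int_{T<T_0}R_c\,dU$ obeys $0\le L\le v$. For any $t_*>0$ it also obeys

$$L(t)\le v(t_*)\,\frac{R_c(T_0,t)}{R_c(T_0,t_*)}\qquad(t\ge t_*),\tag{19}$$

because $R_c(T,t)/R_c(T,t_*)$ increases with $T\ge0$.

**2. Operations on the classes.** Since $z^{-s}$ is CM for $s\ge0$, we have $\mathcal C_\nu(y)\subset\mathcal C_{\nu'}(y)$ for $\nu'\le\nu$. Each class is preserved by $t\to\xi t$ with $0<\xi\le1$, because $e^{(1-\xi)/2az}$ and $e^{-y(1/\xi-1)z}$ are CM.

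Now write $\varphi(E)=E\int_0^1g(\xi E)\,d\xi$ and $f_\pm(E)=E\int_0^1S_\pm((1-\xi)E)\,g(\xi E)\,d\xi$, so that $f=f_+-f_-$. In the second integrand the exponentials combine into $e^{-E/2a}$. Therefore

$$\varphi\in\mathcal C_{n-1/2}(y_0),\qquad f_\pm\in\mathcal C_{\nu-3}(y_0)\subset\mathcal C_{1/2}(y_0).\tag{20}$$

**3. The SNO weight.** By Eq. (20), $\varphi(E)/E^n\in\mathcal P_a$. By (i), $\varphi(t+Q)/(t+Q)^n=t^{-1/2}e^{-t/2a}F_0(z)$ with $F_0$ CM. Hence

$$v_{\rm SNO}=t^{-1/2}e^{-t/2b}\;\frac{Q^nF_0(z)}{(1+mz)\,[\,r+2\pi\alpha(1+mz)\,]}\;\sum_{k\ge4}q_kz^{2-k}.\tag{21}$$

Both factors in the denominator are positive and have CM derivatives. Thus $v_{\rm SNO}\in\mathcal P_b$, which proves $w\ge0$ and the second relation in Eq. (17).

Apply Eq. (18) with $F_2$ equal to the last sum. The density under the supremum is a mixture of the functions $T^{-1}(y/T)^{k-3}e^{-y/T}/(k-3)!$, with probabilities $\pi_k\propto q_kT^k$. By Stirling's inequality, each of them is at most

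$$T^{-1}[2\pi(k-3)]^{-1/2}\le T^{-1}\sqrt{5/[2\pi(k+1)]}.$$

Differentiating the generating function gives $(k+1)q_{k+1}\ge\kappa q_k$, so $\sum\pi_k/(k+1)\le1/\kappa T$. The Cauchy–Schwarz inequality then gives $w\le v_{\rm SNO}\sqrt{5/b\kappa}$, the first bound in Eq. (16).

**4. Inversion of the ES kernel.** For a true-energy weight $v$, put $V(E)=\sigma_0\int_0^{t_{\max}}t\,v\,dt$. Since $1-mt_{\max}/2E^2=t_{\max}/E$, Eq. (9) gives

$$\frac{d}{dE}\int K^dv\,dt=\frac{V'}{E}+\frac{mV}{E^3}.\tag{22}$$

The right-hand side equals $f$ for $V(E)=\int_0^Ee^{m/E-m/E'}E'f(E')\,dE'$. Using $dE/dt=j^2/r$, one finds that the corresponding $v$ is Eq. (14). Therefore $\int K^dv_{\rm SK}\,dt=S*\varphi$ exactly.

**5. The SK weight.** By step 2, the bracket in Eq. (14) is a signed sum of four members of $\mathcal C_{-1/2}(y_0)$. In terms of $z=1/t$,

$$\frac1E=\psi(z)\equiv\frac{r-1}{m},\qquad \psi'=\frac1r,\qquad E-t=\frac{m}{1+r}.$$

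Each of the four terms of $\sigma_0v_{\rm SK}$ thus has the form

$$t^{-1/2}e^{-t/2a}\;r^{-1}F(\psi)\,e^{-B}\,e^{-(y_0-y_1)\psi},\qquad B=y_1\psi+\frac{m}{2a(1+r)}-\frac52\ln j .\tag{23}$$

We choose $y_1=5m/2+m^2/2a<2$. Then

$$B'=\frac{5m}{2(1+r)}+\frac{m^2}{2a}\left[\frac1{1+r}+\frac1{(1+r)^2}\right]\tag{24}$$

is CM, so each term belongs to $\mathcal P_a$.

Apply Eq. (18) with $F_2=e^{-y_2\psi}$, where $y_2=y_0-y_1\ge113$. The density under the supremum is the inverse Gaussian $y_2(2\pi my^3)^{-1/2}\exp[-(ry-y_2)^2/2my]$. With $y=(y_2/r)e^\theta$, it equals

$$\frac{r^{3/2}}{\sqrt{2\pi my_2}}\exp\left[-\frac{3\theta}{2}-\frac{ry_2}{m}(\cosh\theta-1)\right]\le\frac{r^{3/2}\,e^{9m/8y_2}}{\sqrt{2\pi my_2}}.\tag{25}$$

Hence $|u|\le0.28\,p^{3/2}\,\bar v$, where $\bar v$ is the sum of the absolute values of the four terms. Since $1+m/2E=j$, Eq. (14) gives

$$\sigma_0\bar v(t)\le\frac{j^4}{r}\,\bar S\max_{E'\le jt}g(E').\tag{26}$$

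This proves the second bound in Eq. (16).

**6. The SK residual.** The function $H^d$ differs from $S*\varphi$ only by the threshold loss, and $0\le S*\varphi-h\le\bar S\varphi(Q)$. We use Eq. (19) with $t_*=2$, where $jt<2.23$, $j^4/r<1.26$ and $R_a(T_0,2)>6\times10^{-4}$. Since $K^d\le\sigma_0$ and $\int R_a(T_0,t)\,dt=1$,

$$|H^d-h|\le\bar S\left[\varphi(Q)+\int_0^{2.23}j^2g\,dE+\frac{1.26\,g(2.23)}{6\times10^{-4}}\right].$$

For $E\le2.23$ we have $g(E)\le e^{-39}(E/2.23)^\nu$. The bracket is thus below $(2+3+2100)\,e^{-39}<3\times10^{-14}$, which completes the proof of Result 2. ∎

**The assumption on the deuteron.** Consider integrable strengths of the form

$$S(\varepsilon)=\frac{1}{e^{\sqrt{E_G/\varepsilon}}-1}\;\frac{P(\varepsilon)}{\prod_l(1-\varepsilon/\varepsilon_l)} .\tag{27}$$

The first factor is the $pp$ phase space times the Gamow factor, and $P$ is a polynomial with nonnegative coefficients. The poles have negative real parts and are real or come in conjugate pairs. Then $S\in\mathcal C_{-4}(0)$ whenever $\sum_{l\ge3}|\varepsilon_l|^{-1}\le1/2a$, wherever $\varepsilon_1$ and $\varepsilon_2$ lie.

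Indeed, with $z=1/\varepsilon$, both $P$ and the first factor, $\sum_{k\ge1}e^{-k\sqrt{E_Gz}}$, are CM. The rest of $\varepsilon^4e^{\varepsilon/2a}S$ is $e^{-B}$, where $B'$ is the Laplace transform of

$$4+\frac{y}{2a}-\sum_l\left(1-e^{y/\varepsilon_l}\right).$$

This is nonnegative because $|1-e^{y/\varepsilon_l}|\le\min(2,\,y/|\varepsilon_l|)$.

The two free poles accommodate the $pp$ singlet pair at $(-0.14\pm0.47i)$ MeV [15]. A double pole at the deuteron binding energy, $-2.22$ MeV, uses 0.90 of the available 2.22 MeV$^{-1}$. For all these models $\bar S=\int S$.

Nuclear recoil and other corrections to Eq. (5) can be included through finite sums

$$K^{cc}=G(t)\sum_{k\ge0}(t+Q)^kS_k(E-Q-t),$$

with each $S_k$ as in Eq. (11). The SNO weight is unchanged. In Eq. (14) one takes $f=\sum_kS_k*(E^k\varphi)'$. The proof still applies because $(E^k\varphi)'\in\mathcal C_\nu(y_0)$, and Eq. (17) holds with $h=\int K^{cc}\varphi(t+Q)\,dt/G$ and $\bar S\to\sum_k(k+1)\,2.23^k\bar S_k$.

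The admissible $S_k$ include any polynomial times $e^{-\varepsilon/2a}$. By the Weierstrass theorem, any continuous $K^{cc}/G$ can therefore be approximated uniformly on the solar energy range. An $L^1$ error $\epsilon$ in $S$ adds at most $\varphi(\infty)\,\epsilon$ to $|H^d-h|$.

### E. Size of the integral difference

To turn Eq. (17) into numbers, we need only two inputs on the true CC spectrum $s(t)=\int\lambda_BK^{cc}dE$. In units of $10^{-42}$ cm$^2$, they are

$$s(t)\le s_0\,G(t),\quad s_0=0.008;\qquad \int_{t+Q>9}s\,dt\ge0.23 .\tag{28}$$

The first follows, with about 10% to spare, from $\lambda_B<0.14$ and the Gamow–Teller sum rule $\int S=2G_F^2|V_{ud}|^2g_A^2/\pi=0.052$.

For the second, Ref. [4] gives a cross section of 0.3481 for measured total energies in $[8.50,13.45]$, with $b=0.121$. Let $\mathcal N$ be the normal distribution function. Electrons with $t<t_1=9-Q$ contribute at most

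$$s_0G(t_1)\int_{-\infty}^{t_1}\mathcal N\!\left(\frac{t-7.989}{\sqrt{bt_1}}\right)dt<0.112 .$$

Since $H^{cc}\ge0$, the triangle inequality gives $\Delta\le2\int\lambda_B|H^d-H^{cc}|\,dE/\sigma^d$. Thus

$$\Delta\le\frac{2\,(N_1+N_2+\delta)}{D-\delta},\qquad \delta=3\times10^{-14}\bar S,\tag{29}$$

where $N_1=\int sL\,dt$, $N_2=\int s\,(1-\chi)\,\varphi(t+Q)\,dt/G$ and $D=\int\lambda_Bh\,dE$. We bound these in turn.

*Threshold loss.* Let $\ell=g'/g$. Below $E_0$, log-concavity gives $\varphi\le g/\ell$ and $\int_0^E\varphi\le g/\ell^2$. As a density in $t$, $R_b(T_0,t)$ has mean $T_0+b$ and variance $bT_0+2b^2$. Using Eq. (19) and $G\le1.046\,(t+m)^2$, we get

$$N_1\le s_0\,\frac g\ell\left[\frac1\ell+\frac{1.046\,[(T_0+m+b)^2+bT_0+2b^2]}{G(t_*)\,R_b(T_0,t_*)}\right],\tag{30}$$

with $g$ and $\ell$ evaluated at $t_*+Q$.

*The factor $\chi$.* For $n\ge5$ and $k\le3$ one has $q_kQ^k\le q_3Q^3$. Hence $1-\chi\le q_3Q^ne^{-\kappa t}(t+Q)^{3-n}$. Inserting $\varphi=\int g$ and exchanging the integrals gives

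$$N_2\le s_0\,q_3Q^ne^{\kappa Q}\min\left(\frac{A_3}{\kappa},\frac{A_4}{n-4}\right),\tag{31}$$

where

$$A_l=\int_0^\infty g\,E^{l-n}e^{-\kappa E}dE=2E_0^{-\nu}e^{E_0/a-\nu}\,\bar E^{\,l-1/2}K_{l-1/2}(\bar E/b),\qquad \bar E=\sqrt{2by_0}.$$

The half-integer Bessel functions $K_{l-1/2}$ are elementary.

*Normalization.* The function $Eg(E)$ is log-concave in $\ln E$, and hence so are $\varphi$ and $\varphi/E^2$. The minimum of $\varphi/E^2$ on $[9,17]$ is therefore at an endpoint. Since $G\le(t+Q)^2$ in this range,

$$D\ge0.23\,\min\left[\frac{\varphi(9)}{81},\ \frac{\varphi(17)}{289}\right].\tag{32}$$

We bound $\varphi$ from below by interpolating the concave function $\ln g$ linearly between the integers $6,\dots,14$.

Table I lists the results. As an example, take $b=0.121$, $n=5$ and $E_0=10$. At $t_*=2.1$ one has $g=6.8\times10^{-11}$, $\ell=13.7$, $G=7.0$ and $R_b=1.05\times10^{-5}$. Moreover, $q_3=20.0$, $A_3=5.5\times10^{-9}$ and $\varphi(9)>0.75$. Equation (29) then gives $\Delta\le6\times10^{-5}$, more than 300 times below the best window value in this region.

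The weights also have a bounded statistical cost. A weighted Poisson sum has variance $\int w^2dN\le\sup w\int w\,dN$. By Eq. (16), $w\le4.7\,v_{\rm SNO}$ for $b=0.121$, and $w\le9.5\,v_{\rm SNO}$ for $b=0.2$. The relative SNO error is thus at most 2.2 or 3.1 times that of a plain count with acceptance $v_{\rm SNO}/\sup v_{\rm SNO}$.

For SK, a 0.5 MeV bin giving the same high-energy limit of $H^d$ would need a height above $7\int S/\sigma_0$, since $\varphi(\infty)>3.5$. For the models (27), Eq. (16) keeps $|u|$ below three times this height up to $T=15$ MeV.

## III. LINKING THE WEIGHTED RATES FOR ACTIVE ν OSCILLATIONS

Let the $^8$B flux be $f_B\Phi_B^0$, where $\Phi_B^0$ is a reference value. The weighted rates per target are

$$R_{\rm SK}=f_B\Phi_B^0\int\lambda_B\,(P_{ee}H^d+H^x)\,dE,\qquad R_{\rm SNO}=f_B\Phi_B^0\int\lambda_BP_{ee}H^{cc}dE .\tag{33}$$

Define $r_{\rm SK}=R_{\rm SK}/\Phi_B^0\sigma^e$, $r_{\rm SNO}=R_{\rm SNO}/\Phi_B^0\sigma^{cc}$ and $\beta=\sigma^x/\sigma^e$. The difference $\rho^d-\rho^{cc}$ has zero integral. As noted in [6], its integral against any $0\le P_{ee}\le1$ is therefore at most $\Delta/2$ in absolute value. Hence

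$$\left|\,r_{\rm SK}-(1-\beta)\,r_{\rm SNO}-\beta f_B\right|\le\tfrac12(1-\beta)f_B\,\Delta\tag{34}$$

for every function $P_{ee}(E)$.

The linear relation has the same form as in [2,4], with a much smaller remainder. The worst-case relative error on $f_B$ is $(1-\beta)\Delta/2\beta$, or about $2.8\,\Delta$ for $\beta\simeq0.15$. This amounts to 4–22% for the windows of [5]. For the rows of Table I with $E_0\ge10$ it is below 0.02% ($b=0.121$) or 0.06% ($b=0.2$). For a slowly varying $P_{ee}$, the errors of both methods are smaller than these worst cases.

## IV. INCLUSION OF *hep* NEUTRINOS

The windows of [4] are tuned to the $^8$B spectrum. A *hep* flux three times the reference value raises $\Delta$ in their last bin from 8.6% to 13.2%.

Our weights do not depend on the source spectrum, and Eq. (17) holds at each energy. The *hep* spectrum is also below 0.14 MeV$^{-1}$, so it obeys Eqs. (30) and (31). Its contribution to $D$ is nonnegative. The bound (29) is therefore multiplied at most by

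$$1+\frac{f_{hep}\Phi^0_{hep}}{f_B\Phi^0_B}=1+1.8\times10^{-3}\,\frac{f_{hep}}{f_B},\tag{35}$$

for the reference fluxes of [4], apart from the same factor on the negligible $\delta$ in the denominator. To this accuracy,

$$R_{\rm SK}-R_{\rm SNO}=f_B\Phi_B^0\,\sigma_B^x+f_{hep}\Phi^0_{hep}\,\sigma^x_{hep}.\tag{36}$$

No assumption on the *hep* fractions in the different channels is needed.

## V. INCLUSION OF EARTH MATTER AND OF STERILE NEUTRINOS

### A. Earth matter

For a spherical Earth, matter effects make $P_{ee}$ a function of $E$ and of the nadir angle $\eta$. The two sites have different normalized exposures $W_{\rm SK}(\eta)$ and $W_{\rm SNO}(\eta)$. For this reason the relations of [4] apply at night only approximately, and only in a restricted range of $\eta$.

A second weight removes this difficulty. Let $W=\min(W_{\rm SK},W_{\rm SNO})$, and multiply the SK and SNO event weights by $W/W_{\rm SK}$ and $W/W_{\rm SNO}$, respectively. After division by $\int W d\eta$, both rates are given by Eq. (33) with the same function

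$$\bar P_{ee}(E)=\frac{\int W(\eta)\,P_{ee}(E,\eta)\,d\eta}{\int W(\eta)\,d\eta}.\tag{37}$$

Equation (34) then holds for matter effects of any size. Every trajectory seen from both sites is used.

### B. Sterile neutrinos

With a sterile transition probability $P_{es}$, the term $H^x$ in Eq. (33) becomes $(1-P_{es})H^x$. Equation (34) holds with the same right-hand side, after replacing $\beta f_B$ on the left by

$$\beta f_B\int\rho^x\,(1-P_{es})\,dE .\tag{38}$$

A dependence of this quantity on the energy range signals sterile transitions, as proposed in [4,7]. With windows, a distortion of $P_{ee}$ alone can imitate such a signal at the level of several percent. With the weights for $E_0\ge10$, it can shift each value by less than $6\times10^{-4}\,\beta f_B$.

## VI. CONCLUSIONS

We have shown that the percent-level mismatch between the SK and SNO responses is not intrinsic. For a given SK bin, the only obstruction comes from neutrinos below the deuteron threshold. We have also constructed bounded weights that lower $\Delta$ by a factor of at least 2 at $E_0=9$ MeV, 30 at 9.5 MeV, and 300 at 10, 11 and 12 MeV, relative to the best published windows. The construction works as well for a SNO resolution close to the measured one, and it accommodates *hep* neutrinos and Earth matter effects.

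The explicit bounds have three limits:

1. They concern the upper seven of the thirteen ranges of [4]. In the lower six, the SNO threshold loss is too large for this construction. Only Result 1 applies there, with no control of the statistical error.
2. They assume Eq. (2) and Born-level ES, whereas the window values include radiative corrections [13]. These corrections add a calculable percent-level term to $H^d$. By the density shown in the proof of Result 1, an additional SNO weight can cancel this term to any accuracy above $Q$, but we have not bounded the size of that weight.
3. We have not fitted Eq. (11) or Eq. (27) to tabulated deuteron cross sections. Such a fit fixes the SK weight and the constant $\bar S$; it does not affect the SNO weight.

An application to data would also require event-level or finely binned spectra, together with the usual experimental and cross-section uncertainties.

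---

**TABLE I.** Bounds from Eqs. (29)–(32). The quantities $N_1$, $N_2$ and $D$ are in units of $10^{-42}$ cm$^2$ MeV$^{-1}$. The bounds on $\Delta$ hold for any $\bar S\le10^4\int S$. The last columns give the window results for the SNO range $i$ whose lower edge is closest to the total electron energy $E_0-Q+m$.

| $b$ | $n$ | $E_0$ | $t_*$ | $N_1\le$ | $N_2\le$ | $D\ge$ | $\Delta\le$ | $i$ | $\Delta$ [4] | $\Delta$ [5] |
|---|---|---|---|---|---|---|---|---|---|---|
| 0.121 | 5 | 9 | 2.7 | $7.2\times10^{-6}$ | $2.8\times10^{-7}$ | $2.8\times10^{-3}$ | $6\times10^{-3}$ | 7 | 0.018 | 0.0142 |
| 0.121 | 5 | 9.5 | 2.4 | $4.3\times10^{-7}$ | $1.2\times10^{-7}$ | $2.9\times10^{-3}$ | $4\times10^{-4}$ | 8 | 0.020 | 0.0146 |
| 0.121 | 5 | 10 | 2.1 | $1.6\times10^{-8}$ | $4.6\times10^{-8}$ | $2.1\times10^{-3}$ | $6\times10^{-5}$ | 9 | 0.026 | 0.0196 |
| 0.121 | 5 | 11 | 2.1 | $4\times10^{-12}$ | $7.9\times10^{-9}$ | $7.2\times10^{-4}$ | $3\times10^{-5}$ | 11 | 0.038 | 0.0295 |
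| 0.121 | 5 | 12 | 2.1 | $10^{-15}$ | $1.4\times10^{-9}$ | $1.6\times10^{-4}$ | $2\times10^{-5}$ | 13 | 0.086 | 0.0775 |
| 0.2 | 12 | 10 | 2.0 | $7.4\times10^{-8}$ | $1.1\times10^{-7}$ | $2.5\times10^{-3}$ | $2\times10^{-4}$ | – | – | – |
| 0.2 | 12 | 11 | 2.0 | $5\times10^{-11}$ | $3.4\times10^{-8}$ | $9.9\times10^{-4}$ | $7\times10^{-5}$ | – | – | – |
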